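\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\lcw}{\underline{\mathrm{cw}}}
\newcommand{\ucw}{\overline{\mathrm{cw}}}
\newcommand{\HN}[1]{\|#1\|_{\mathrm H}}
\DeclareMathOperator{\sep}{sep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Universal Value Iteration Bounds\\
for Stochastic Mean Payoff Games and Entropy Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allamigeon, Gaubert, Katz and Skomra bounded the number of approximate evaluations of a Shapley operator needed to solve a game of mean-payoff type. They deduced pseudo-polynomial bounds for stochastic games with few random positions and for entropy games of fixed rank. We give short elementary proofs of these results, under the same hypotheses and with bounds that are at least as good. The largest simplification concerns entropy games: it suffices to run value iteration with an explicit discount factor, and then to play greedily. A path-counting argument proves this for all initial states at once, without dominions, decomposition of the game, or o-minimality. For games of rank $r$, the exponent in the bound drops from about $4r^2$ to $r^2$.
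\end{abstract}

\section{Introduction}

\subsection{Motivation}
Turn-based stochastic mean-payoff games and entropy games are two classes of zero-sum games played on a finite graph. In the first, the players compete over an average reward. In the second, due to Asarin et al.~\cite{asarin}, they compete over the growth rate of a number of paths. In both, the value is the growth rate of the orbits of a dynamic programming operator, so it is natural to ask how many evaluations of this operator determine optimal strategies.

Allamigeon, Gaubert, Katz and Skomra~\cite{AGKS} gave an answer of order $R/\sep$, where $R$ measures the size of approximate optimality certificates and $\sep$ is a gap between values. Their algorithms are simple, but the analysis is long, especially when the value depends on the initial state. Our purpose is to shorten it.

\subsection{Main Results}
The main result of~\cite{AGKS} consists of a universal bound and of two applications. We prove all three parts.

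The universal bound \cite[Th.~6--8 and~11]{AGKS} is given by Theorems~\ref{th-const} and~\ref{th-top}. Here we keep the plan of~\cite{AGKS}, but observe that the search for the states of maximal value need not maintain a dominion. This removes a subroutine and its analysis, and lowers the number of oracle calls from $n^2+n\lceil 8R/\delta\rceil$ to $n\lceil 8R/\delta\rceil$.

The application to stochastic games \cite[Cor.~2 and~3]{AGKS} is Theorem~\ref{th-stoch}. The original estimate of $R$ goes through Kohlberg's Laurent expansion, Blackwell optimal strategies and a bound for the Poisson equation. We replace these by an exit time argument of a few lines (Lemma~\ref{le-R}).

The application to entropy games \cite[Th.~17]{AGKS} is Theorem~\ref{th-entropy}. The original proof starts from the existence of optimal strategies, which rests on o-minimality. It then studies dominions through recession operators, bounds $R$ by the bit-size of generators of polyhedra, computes the states of maximal value, and recurses by means of a decomposition lemma. We use none of these steps. Our key observation (Lemma~\ref{le-key}) is that the normalized discounted value barely changes along any move that matters, while every reachable state is reachable in fewer than $n$ turns. Hence a single pair of vectors certifies the values of all the states. This proof uses only Lemma~\ref{le-max} and Section~\ref{sec-entropy}, and it yields the existence of optimal positional strategies along the way.

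The only game-theoretic result that we assume is the classical determinacy theorem for stochastic games, recalled in Section~\ref{sec-games}. It is needed for Theorem~\ref{th-stoch} alone.

\subsection{Related Work}
The closest work is~\cite{AGKS}, from which we take the models, the statements, and the procedures of Section~\ref{sec-universal}, up to the change described above. It extends the analysis of deterministic games by Zwick and Paterson~\cite{ZP} and sharpens bounds of Boros, Elbassioni, Gurvich and Makino~\cite{BEGM}. Taking the supremum of an orbit to get a subsolution is a device of Gaubert and Gunawardena~\cite{GG}, also used in~\cite{AGKS}. Its coordinatewise form, Lemma~\ref{le-max}, is the step behind Garsia's proof of the maximal ergodic theorem~\cite{garsia}. Lemma~\ref{le-chain}(i) is a version of a bound of Skomra~\cite{skomra}, which we reprove. Lemma~\ref{le-sep} is Liouville's classical argument, in place of the root separation theorem used in~\cite{AGKS}.

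Reducing mean payoff to discounted payoff is standard for finite stochastic games, see~\cite{ZP,AM,GGK}. Discounted entropy games appear in the work of Akian, Gaubert, Grand-Cl\'ement and Guillaud~\cite{AGGG}, who pass to the limit by o-minimality; Lemma~\ref{le-key} is a quantitative substitute for that step. Irreducible entropy games are solved by a different iteration in~\cite{AGNT}. Finally, Lu, Xiao and Fang~\cite{LXF} recently obtained a strongly polynomial bound for stochastic games with a fixed number of random positions. They build on a much more involved fixed point algorithm due to OpenAI, see also~\cite{fearnley}. Our theorems do not use that algorithm; we return to it in Section~\ref{sec-concl}.

\subsection{Organization of the Paper}
Section~\ref{sec-prelim} contains the definitions. The universal bounds are proved in Section~\ref{sec-universal}. Stochastic games are treated in Section~\ref{sec-stoch}, and entropy games in Section~\ref{sec-entropy}.

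\section{Preliminaries on Shapley Operators and Games}\label{sec-prelim}

\subsection{Operators and Approximate Orbits}
We order vectors entrywise, write $\vee$ and $\wedge$ for the entrywise maximum and minimum, and identify scalars with constant vectors. The extreme entries of $x$ are $\max x$ and $\min x$, and $\HN{x}:=\max x-\min x$.

A \emph{Shapley operator} is an order-preserving map $F\colon\R^n\to\R^n$ such that $F(\lambda+x)=\lambda+F(x)$ for all $\lambda\in\R$. Such a map is nonexpansive in the sup-norm. Its \emph{escape rate} is $\chi(F):=\lim_k F^k(0)/k$, when this limit exists. Its \emph{Collatz--Wielandt numbers} are
\[
\lcw(F):=\sup\{\lambda:\exists v\in\R^n,\ \lambda+v\le F(v)\},\qquad
\ucw(F):=\inf\{\lambda:\exists w\in\R^n,\ F(w)\le\lambda+w\}.
\]
An \emph{oracle of precision $\eps$} returns, given $x$, a vector $\tilde F(x)$ such that $\|\tilde F(x)-F(x)\|_\infty\le\eps$. \emph{Value iteration} computes $u^0:=0$ and $u^k:=\tilde F(u^{k-1})$. By induction on $k$,
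\begin{align}
\lambda+v\le F(v)&\implies u^k\ge k(\lambda-\eps)+v-\max v\ge k(\lambda-\eps)-\HN{v},\label{e-low}\\
F(w)\le\lambda+w&\implies u^k\le k(\lambda+\eps)+w-\min w\le k(\lambda+\eps)+\HN{w}.\label{e-up}
\end{align}
Taking $\eps=0$ shows that $\lcw(F)\le\ucw(F)$, and that the entries of $\chi(F)$ lie between these two numbers.

\subsection{Two Classes of Games}\label{sec-games}
Both games are played on a finite digraph in which every vertex has a successor. A \emph{turn} is a path $d\to t\to p\to l$. Min moves from one of her states $d\in[n]:=\{1,\dots,n\}$ to a state $t$ of Max, Max moves to a state $p$ of Nature, and Nature moves to some $l\in[n]$. Strategies may depend on the history. They are \emph{positional} if they depend only on the current state. We write $g_i(\sigma,\tau)$ for the payoff of Max from the initial state $i\in[n]$, when Min plays $\sigma$ and Max plays $\tau$. The pair $(\sigma,\tau)$ is \emph{optimal} if $g_i(\sigma,\tau')\le g_i(\sigma,\tau)\le g_i(\sigma',\tau)$ for all $i,\sigma',\tau'$.

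In a \emph{stochastic mean-payoff game}, Nature moves from $p$ to $l$ with probability $P_{pl}$. The arcs of Min and Max carry integer rewards, so that a turn pays $c_{dt}+c_{tp}$. The payoff $g_i$ is the lower limit of the expected average reward per turn. The Shapley operator is
\begin{equation}\label{e-stoch}
F_d(x)=\min_{d\to t}\Bigl(c_{dt}+\max_{t\to p}\bigl(c_{tp}+\textstyle\sum_l P_{pl}x_l\bigr)\Bigr).
\end{equation}
By classical theorems~\cite{LL,MN}, such a game has an optimal pair $(\sigma^*,\tau^*)$ of positional strategies, and $\chi(F)$ exists and equals the value vector $g(\sigma^*,\tau^*)$. A positional strategy is \emph{greedy} for $x$ if its moves attain the minima, or the maxima, in~\eqref{e-stoch}.

In an \emph{entropy game}~\cite{asarin,AGGG}, Min, Max and Nature are called Despot, Tribune and People. Each arc $p\to l$ has a multiplicity $m_{pl}\in\{1,\dots,W\}$, and we put $m_{pl}:=0$ if there is no such arc. The weight of a path is the product of its multiplicities. Let $Z_i^k(\sigma,\tau)$ be the total weight of the paths of $k$ turns that start at $i$ and are consistent with $\sigma$ and $\tau$. The payoff is $g_i:=\limsup_k k^{-1}\log Z^k_i$, which is the logarithm of the payoff of~\cite{AGKS}. The Shapley operator is
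\[
F_d(x)=\min_{d\to t}\ \max_{t\to p}\ h_p(x),\qquad\text{where } h_p(x):=\log\sum_l m_{pl}e^{x_l}.
\]
A positional pair $(\sigma,\tau)$ has an \emph{ambiguity matrix} $(m_{\tau(\sigma(d)),l})_{d,l\in[n]}$. The \emph{rank} of the game is the largest rank of such a matrix; it is at most the number of People's states. Up to dummy states, the original model of~\cite{asarin} is the case $W=1$, see \cite[Remark~2]{AGKS}.

\section{Universal Bounds for Value Iteration}\label{sec-universal}

\subsection{Extracting Certificates From an Orbit}
All our certificates come from the following observation.

\begin{lemma}\label{le-max}
Let $G\colon\R^n\to\R^n$ be order-preserving, let $N\ge1$, and suppose that $z^k\le G(z^{k-1})$ for $1\le k\le N$. Put $x:=z^0\vee\dots\vee z^N$. Then $x_d\le G_d(x)$ for every $d$ such that $x_d>z^0_d$ or $z^N_d\ge z^0_d$. The same holds with $\wedge$ in place of $\vee$ and the inequalities between vectors or entries reversed.
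\end{lemma}
\begin{proof}
For such a $d$, there is $k\ge1$ with $x_d=z^k_d\le G_d(z^{k-1})\le G_d(x)$.
\end{proof}

After $N\ge1$ steps of value iteration with precision $\eps$, we define
\[
a:=\frac{\min u^N}{N}-\eps,\quad b:=\frac{\max u^N}{N}+\eps,\quad
x:=\bigvee_{k=0}^N\bigl(u^k-k(a+\eps)\bigr),\quad y:=\bigwedge_{k=0}^N\bigl(u^k-k(b-\eps)\bigr).
\]
Suppose that $\lcw(F)=\ucw(F)=\rho$. We say that $R>0$ is a \emph{metric bound} for $F$ if there are $v,w\in\R^n$ such that $\rho-\eps+v\le F(v)$, $F(w)\le\rho+\eps+w$, and $\HN v,\HN w\le R$. Metric bounds exist whenever $\eps>0$.

\begin{theorem}\label{th-const}
Let $F$ be a Shapley operator.
\begin{enumerate}
\item[(i)] We have $a+x\le F(x)$ and $F(y)\le b+y$. Hence $a\le\lcw(F)\le\ucw(F)\le b$.
\item[(ii)] Let $\lambda>2\eps$ and $N\ge\HN v/(\lambda-2\eps)$. If $\lambda+v\le F(v)$, then $a\ge0$. If $F(v)\le-\lambda+v$, then $b\le0$.
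\item[(iii)] Let $\eps=\delta/8>0$. If $\lcw(F)=\ucw(F)$, $R$ is a metric bound, and $N\ge 8R/\delta$, then $b-a\le\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), apply Lemma~\ref{le-max} to $G:=F-a$ and $z^k:=u^k-k(a+\eps)$, noting that $z^N\ge0=z^0$. The case of $y$ is dual. Part (ii) is immediate from \eqref{e-low} and~\eqref{e-up}. In (iii) we have $R\le N\eps$, so the same inequalities give $N(\rho-3\eps)\le u^N\le N(\rho+3\eps)$.
\end{proof}

Thus one decides the winner by iterating until $a\ge0$ or $b\le0$, and one approximates a constant value by iterating until $b-a\le\delta$. Neither rule requires knowing $R$. In the second case, strategies that are greedy for $x$ and $y$ guarantee $a$ and $b$, so they are optimal once $\delta$ is smaller than the gap between the values of strategies. This is the $R/\sep$ principle of~\cite{AGKS}. We also note that (i), with $\eps=0$ and $N\to\infty$, gives
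\begin{equation}\label{e-cw}
\lcw(F)=\min\chi(F)\quad\text{and}\quad\ucw(F)=\max\chi(F)\qquad\text{whenever $\chi(F)$ exists.}
\end{equation}

\subsection{Computing the States of Maximal Value}
We extend $F$ to $(\R\cup\{-\infty\})^n$ by $F(x):=\inf\{F(y):y\in\R^n,\ y\ge x\}$. The extension preserves the order and commutes with the addition of real constants. As in~\cite{AGKS}, the oracle reports infinite entries exactly. For $\emptyset\ne S\subset[n]$, the operator $F^S$ acts on vectors indexed by $S$: it sets the other entries to $-\infty$, applies $F$, and keeps the entries in $S$. The set $S$ is a \emph{dominion} if $F^S$ preserves $\R^S$. The next hypothesis is \cite[Assumption~2]{AGKS}.

\begin{assumption}\label{as}
The escape rate $\chi(F^S)$ exists for every dominion $S$. Moreover, with $\rho:=\ucw(F)$, the set $D:=\{i:\chi_i(F)=\rho\}$ is a dominion, and $\lcw(F^D)=\ucw(F^D)=\rho$.
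\end{assumption}

Let $\sep(F)$ be the least positive value of $\ucw(F^S)-\lcw(F^S)$ over the dominions $S\supset D$, or $+\infty$ if there is none. We use the following procedure, with an oracle of precision $\eps:=\delta/8$.

\begin{quote}
\textbf{Procedure} \textsc{DropWorst}$(F,\delta,R)$. Start from $S:=[n]$ and repeat:
\begin{enumerate}
\item Run $N:=\lceil 8R/\delta\rceil$ steps of value iteration for $F^S$, starting from $0$.
\item If $u^N$ is finite and $b-a\le\delta$, return $S$.
\item Otherwise, remove from $S$ one state at which $u^N$ is minimal.
\end{enumerate}
\end{quote}

\begin{theorem}\label{th-top}
Under Assumption~\ref{as}, let $0<\delta<\sep(F)$, and let $R$ be a metric bound for $F^D$. Then \textsc{DropWorst} returns $D$ after at most $n\lceil 8R/\delta\rceil$ oracle calls.
\end{theorem}
\begin{proof}
If $S=D$, the procedure stops, by Theorem~\ref{th-const}(iii). So it suffices to show that, if $S\supsetneq D$, it removes a state outside $D$. The restrictions of the iterates to $D$ satisfy $u^k_D\ge F^D(u^{k-1}_D)-\eps$. The induction proving~\eqref{e-low} therefore gives $u^N_D\ge N(\rho-3\eps)$.

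If $S$ is not a dominion, some coordinate of $F^S$ equals $-\infty$ at a point of $\R^S$. It then equals $-\infty$ everywhere, since every vector lies below a translate of this point. So $\min u^N=-\infty$, and the claim follows.

If $S$ is a dominion, monotonicity gives $\chi(F^D)\le\chi(F^S)$ on $D$ and $\chi(F^S)\le\chi(F)$ on $S$. By~\eqref{e-cw}, $\lcw(F^S)<\ucw(F^S)=\rho$, and so $\lcw(F^S)<\rho-\delta$. Theorem~\ref{th-const}(i) now gives $a<\rho-\delta$ and $b\ge\rho$. Hence the test fails, and $\min u^N<N(\rho-7\eps)$, so the minimum is not attained in $D$.
\end{proof}

\section{Application to Stochastic Games With Few Random Positions}\label{sec-stoch}
Consider a stochastic mean-payoff game with $n\ge2$; the case $n=1$ is solved by looking at a single turn. Let the integer $W\ge1$ bound the absolute reward of a turn, let $M$ be a common denominator of the probabilities, and let $s$ be the number of states of Nature having at least two successors of positive probability. We put $\mu:=nM^{\min\{s,n-1\}}$.

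\begin{theorem}\label{th-stoch}
With an oracle of precision $1/(8\mu^2)$, the states of maximal value can be found in $32nW\mu^3$ calls. If the value is independent of the initial state, then this value and an optimal pair of positional strategies can be found in $32W\mu^3$ calls.
\end{theorem}

The corresponding bounds in~\cite{AGKS} are $65nW\mu^3$ and $128W\mu^3$. The proof uses two lemmas. A positional pair induces a Markov chain on $[n]$, with a transition matrix $Q$ and an integer reward vector $c$. We write $Q_U$ for the principal submatrix indexed by $U$.

\begin{lemma}\label{le-chain}
(i) The stationary distribution of every recurrent class has a common denominator at most $\mu$. (ii) If $U\subset[n]$ contains no recurrent class, then $(I-Q_U)^{-1}$ is nonnegative and its row sums are at most $\mu$.
\end{lemma}
\begin{proof}
If $U$ contains no recurrent class, then $|U|\le n-1$ and $Q_U$ has spectral radius less than $1$. Thus
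\[
\Delta_U:=\det(I-Q_U)=\exp\Bigl(-\sum_{k\ge1}\operatorname{tr}(Q_U^k)/k\Bigr)\in(0,1],
\]
with $\Delta_\emptyset:=1$. Two rows of $I-Q_U$ that use the same state of Nature differ by an integer vector. After subtracting rows, at most $\min\{s,n-1\}$ rows are nonintegral, and their entries lie in $\mathbb Z/M$. Hence $(\mu/n)\Delta_U$ is an integer between $1$ and $\mu/n$.

For a recurrent class $C$, the adjugate of $I-Q_C$ has constant columns and $Q_C$-invariant rows. So the stationary distribution is proportional to its diagonal $(\Delta_{C\setminus\{j\}})_{j\in C}$, which proves (i). The entry $(i,j)$ of $(I-Q_U)^{-1}$ is the expected number of visits to $j$ before leaving $U$, starting from $i$. It is at most the entry $(j,j)$, which equals $\Delta_{U\setminus\{j\}}/\Delta_U\le\mu/n$. This proves (ii).
\end{proof}

\begin{lemma}\label{le-R}
If all the states have the same value $\rho$, then $4W\mu$ is a metric bound for $F$, for every $\eps\ge0$.
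\end{lemma}
\begin{proof}
Fix $N\ge1$ and $\lambda>\rho$. Let $x:=\bigvee_{k=0}^N(F^k(0)-k\lambda)$ and $U:=\{d:x_d>0\}$. Let $\tau$ be greedy for $x$, and consider the chain induced by $(\sigma^*,\tau)$. Lemma~\ref{le-max}, applied to $F-\lambda$, gives
\[
\lambda+x_d\le F_d(x)\le(c+Qx)_d\qquad\text{for all } d\in U.
\]
If $U$ contained a recurrent class, averaging over its stationary distribution would give a mean payoff at least $\lambda$, contrary to the optimality of $\sigma^*$. So Lemma~\ref{le-chain}(ii) applies. As $x$ vanishes outside $U$, we have $(I-Q_U)x_U\le c_U-\lambda\le2W$, whence $x\le2W\mu$. Letting $\lambda$ decrease to $\rho$, we get $F^N(0)-N\rho\le2W\mu$. Exchanging the roles of the players gives $F^N(0)-N\rho\ge-2W\mu$.

The vectors $v^m:=\sup_{k\ge m}(F^k(0)-k\rho)$ satisfy $\rho+v^{m+1}\le F(v^m)$. They decrease to a vector $v$ with $\rho+v\le F(v)$ and $\|v\|_\infty\le2W\mu$. Using infima, we obtain $w$ in the same way.
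\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-stoch}]
Let $\delta:=\mu^{-2}$ and $R:=4W\mu$, so that $8R/\delta=32W\mu^3$. The largest and smallest values of the game are mean payoffs of recurrent classes under $(\sigma^*,\tau^*)$. By Lemma~\ref{le-chain}(i), they belong to the set $\Lambda$ of rationals with denominator at most $\mu$. The same is true of every subgame, that is, every game obtained by deleting moves or states. Distinct elements of $\Lambda$ differ by at least $1/(\mu(\mu-1))>\delta$.

Suppose that the value is a constant $\rho$. Theorem~\ref{th-const} and Lemma~\ref{le-R} give an interval such that $[a,b]\cap\Lambda=\{\rho\}$. Let $\tau$ be greedy for $x$. The operator $F^\tau$ of the subgame in which Max must follow $\tau$ satisfies $F^\tau\le F$ and $F^\tau(x)=F(x)\ge a+x$. So the smallest value of this subgame lies in $[a,\rho]\cap\Lambda$, and $\tau$ guarantees $\rho$. Dually, so does any strategy of Min that is greedy for $y$.

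In general, $F^S$ is given by~\eqref{e-stoch} with Max confined to the states $p$ whose distribution is supported in $S$. For a dominion $S$, this is the operator of a subgame. Hence $\chi(F^S)$ exists, and $\sep(F)>\delta$. Now let $d\in D$, $d\to t$ and $p:=\tau^*(t)$. Min may move to $t$ and follow $\sigma^*$ afterwards, so $\rho\le\sum_lP_{pl}\chi_l(F)$. This forces the distribution of $p$ to be supported in $D$. Thus $D$ is a dominion, and $\tau^*$ still guarantees $\rho$ in its subgame. Since $\chi(F^D)\le\rho$ by monotonicity, Assumption~\ref{as} holds. We conclude by Theorem~\ref{th-top}, applying Lemma~\ref{le-R} to $F^D$.
\end{proof}

\section{Solving Entropy Games by Discounting}\label{sec-entropy}

\begin{theorem}\label{th-entropy}
Consider an entropy game of rank at most $r$, and let $\nu:=(2nW)^{r^2}$. An optimal pair of positional strategies can be found with $O(n\nu\log^2\nu)$ calls to an oracle of precision $1/(8\nu)$. Consequently, entropy games of fixed rank are solvable in pseudo-polynomial time, and in polynomial time in the original model of~\cite{asarin}.
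\end{theorem}

As in~\cite{AGKS}, the algorithm reads the strategies off the graph of the game once the iteration has ended. The proof uses three lemmas. Given $0<\eps\le1/4$, we set
\[
K:=\lceil\log_2(2nW/\eps)\rceil,\qquad \alpha:=\frac{\eps}{2nK},\qquad G(x):=\frac{F(x)}{1+\alpha}.
\]
The discounted operator $G$ is order-preserving. Since $0\le F(0)\le\log(nW)\le K$, it satisfies
\begin{equation}\label{e-box}
0\le G(0)\qquad\text{and}\qquad G(K/\alpha)\le K/\alpha .
\end{equation}

\subsection{Discounted Certificates Bound the Entropy}
A positional strategy $\sigma$ of Despot is \emph{$\eps$-greedy} for $y$ if $h_p(y)\le F_d(y)+\eps$ for every $d$ and every arc $\sigma(d)\to p$. A positional strategy $\tau$ of Tribune is \emph{$\eps$-greedy} for $x$ if $h_{\tau(t)}(x)\ge F_d(x)-\eps$ for every arc $d\to t$. Such strategies are found by evaluating each $h_p$ with precision $\eps/2$ and choosing the moves that appear best.

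\begin{lemma}\label{le-key}
The following holds for every initial state $i$ and all strategies $\sigma',\tau'$.
\begin{enumerate}
\item[(i)] If $G(y)\le y\le K/\alpha$ and $\sigma$ is $\eps$-greedy for $y$, then $g_i(\sigma,\tau')\le\alpha y_i+2\eps$.
\item[(ii)] If $0\le x\le G(x)$ and $\tau$ is $\eps$-greedy for $x$, then $g_i(\sigma',\tau)\ge\alpha x_i-3\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For every $d$ and every arc $\sigma(d)\to p$, we have $h_p(y)\le(1+\alpha)y_d+\eps$, that is,
\begin{equation}\label{e-super}
\sum_l m_{pl}\,e^{y_l-y_d}\le e^{\alpha y_d+\eps}.
\end{equation}
Nonzero multiplicities are at least $1$, so $y$ increases by at most $K+\eps\le2K$ along any turn consistent with $\sigma$. A state $d$ that can be reached from $i$ by such turns can be reached by fewer than $n$ of them. It therefore satisfies $\alpha y_d\le\alpha y_i+2nK\alpha=\alpha y_i+\eps$.

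In the sum defining $Z_i^k(\sigma,\tau')$, multiply the weight of each path by $e^{y_d}$, where $d$ is its last state. This changes the sum by a factor that stays between two positive constants. By~\eqref{e-super}, the modified sum is multiplied by at most $e^{\alpha y_i+2\eps}$ when $k$ increases by one. This proves (i).

(ii) For every arc $d\to t$, with $p:=\tau(t)$, we have in the same way
\[
\sum_l m_{pl}\,e^{x_l-x_d}\ge e^{\alpha x_d-\eps}.
\]
Call a turn from $d$ to $l$ \emph{steep} if $x_l<x_d-K$. The steep turns contribute at most $nWe^{-K}\le\eps/2$ to this sum. Since $x_d\ge0$, we have $e^{\alpha x_d-\eps}-e^{\alpha x_d-2\eps}\ge\eps e^{-2\eps}\ge\eps/2$. Hence
\begin{equation}\label{e-sub}
\sum_{l\colon x_l\ge x_d-K} m_{pl}\,e^{x_l-x_d}\ge e^{\alpha x_d-2\eps}.
\end{equation}
A state $d$ that can be reached from $i$ without steep turns can be so reached in fewer than $n$ turns. It therefore satisfies $\alpha x_d\ge\alpha x_i-\eps$.

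In the sum defining $Z_i^k(\sigma',\tau)$, keep only the paths without steep turns, and multiply the weight of each by $e^{x_d}$, where $d$ is its last state. The result is at most $e^{\max x}Z_i^k(\sigma',\tau)$. By~\eqref{e-sub}, it is multiplied by at least $e^{\alpha x_i-3\eps}$ when $k$ increases by one. This proves (ii).
\end{proof}

Discounted value iteration provides two such certificates that are close to each other.

\begin{lemma}\label{le-iter}
With $O(nK^2/\eps)$ calls to an oracle of precision $\eps$, one can compute $x,y\in\R^n$ such that
\begin{equation}\label{e-bracket}
0\le x\le G(x),\qquad G(y)\le y\le K/\alpha,\qquad \alpha(y-x)\le5\eps .
\end{equation}
\end{lemma}
\begin{proof}
Let $N:=\lceil4K/\alpha\rceil$, $x^0:=0$ and $y^0:=K/\alpha$. For $1\le k\le N$, let
\[
x^k:=\frac{\tilde F(x^{k-1})-\eps}{1+\alpha}\le G(x^{k-1}),\qquad
y^k:=\frac{\tilde F(y^{k-1})+\eps}{1+\alpha}\ge G(y^{k-1}).
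\]
Put $x:=\bigvee_{k=0}^N x^k$ and $y:=\bigwedge_{k=0}^N y^k$. The inequality $x_d\le G_d(x)$ follows from Lemma~\ref{le-max} if $x_d>0$, and from $G(x)\ge G(0)\ge0$ if $x_d=0$. The case of $y$ is dual, by~\eqref{e-box}. As $F$ is nonexpansive, $(1+\alpha)\|y^k-x^k\|_\infty\le\|y^{k-1}-x^{k-1}\|_\infty+4\eps$. Hence
\[
\alpha(y-x)\le\alpha\|y^N-x^N\|_\infty\le4\eps+K(1+\alpha)^{-N}\le4\eps+Ke^{-2K}\le5\eps.\qedhere
\]
\end{proof}

\subsection{From Approximate to Exact Optimality}

\begin{lemma}\label{le-sep}
In a game of rank at most $r$, two distinct payoffs of positional pairs differ by at least $2/\nu$.
\end{lemma}
\begin{proof}
Let $A$ be the ambiguity matrix of a positional pair, and let $S$ be the set of states reachable from $i$ under this pair. Then $Z_i^k$ is the $i$th row sum of $A_S^k$, and no row sum of $A_S^k$ exceeds $Z_i^{k+n}$. By Gelfand's formula, $\theta:=e^{g_i}\in[1,nW]$ is the spectral radius of $A_S$. By the Perron--Frobenius theorem, it is an eigenvalue of $A_S$, and so of the block triangular matrix $A$. Thus $\theta$ is an algebraic integer whose conjugates are nonzero eigenvalues of $A$. There are at most $r$ of these, and their moduli are at most $nW$.

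If $\theta'\ne\theta$ is another such number, then $\theta-\theta'$ is a nonzero algebraic integer with at most $r^2$ conjugates, all of modulus at most $2nW$. Their product is a nonzero integer, so $|\theta-\theta'|\ge(2nW)^{1-r^2}$. Finally, $|\log\theta-\log\theta'|\ge|\theta-\theta'|/(nW)\ge2/\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-entropy}]
Compute $x,y$ by Lemma~\ref{le-iter}, and let $\sigma$ and $\tau$ be $\eps$-greedy for $y$ and $x$, respectively. By Lemma~\ref{le-key},
\begin{equation}\label{e-gap}
0\le\sup_{\tau'}g_i(\sigma,\tau')-\inf_{\sigma'}g_i(\sigma',\tau)\le10\eps\qquad\text{for all } i\in[n].
\end{equation}
There are finitely many positional pairs, so one of them satisfies~\eqref{e-gap} for arbitrarily small $\eps$. Hence every entropy game has an optimal positional pair. Apply this fact to the game in which Despot must follow $\sigma$, and to the game in which Tribune must follow $\tau$. It shows that the supremum and the infimum in~\eqref{e-gap} are attained by positional strategies. For $\eps:=1/(8\nu)$ we have $10\eps<2/\nu$, so they are equal by Lemma~\ref{le-sep}, and $(\sigma,\tau)$ is optimal. Since $K=O(\log\nu)$, the number of calls is as stated.

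It remains to implement the oracle. After factoring out the largest exponential that occurs in $h_p$, one evaluates $h_p$ to $q$ bits in time polynomial in $q$ and in the input length, see \cite[Lemma~27]{AGGG}. We evaluate $F$ with precision $\eps/2$ and round to the nearest multiple of $\eps$. For $k\ge1$, the entries of $x^k$ and $y^k$ are then multiples of $\eps/(1+\alpha)$ of absolute value at most $(K+2\eps)/\alpha$. So each step takes polynomial time.
\end{proof}

\begin{remark}
Theorem~17 of~\cite{AGKS} uses $O(n^2R_{n,r}\hat\nu)$ calls of precision $1/(16\hat\nu)$, where $R_{n,r}\ge1$ and
\[
\hat\nu=nW\,2^r(r+1)^{8r}r^{-2r^2+r+1}(ne)^{4r^2}\max(1,W/2)^{4r^2}.
\]
As $r\le n$, we have $\hat\nu\ge(n^2e^4W^2/4)^{r^2}\ge\nu^2$. So Theorem~\ref{th-entropy} implies that statement, with fewer calls to a less precise oracle.
\end{remark}

\section{Concluding Remarks}\label{sec-concl}
The rank enters only through Lemma~\ref{le-sep}. For an arbitrary entropy game, \eqref{e-gap} provides $10\eps$-optimal strategies after $O(n\eps^{-1}\log^2(nW/\eps))$ oracle calls.

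Moreover, the proof of Theorem~\ref{th-entropy} accepts any pair of vectors satisfying~\eqref{e-bracket}, however it was computed. This has a consequence for the general problem left open in~\cite{AGKS}. Unlike the rest of this paper, it depends on a deep result from recent preprints, namely OpenAI's fixed point algorithm~\cite{fearnley}. We use it in the form of \cite[Lemma~4]{LXF}: if $f$ is a sup-norm nonexpansive self-map of $[-1,1]^n$, then a point $z$ with $\|f(z)-z\|_\infty\le2^{-q}$ can be found in time polynomial in $n$ and $q$, using evaluations of $f$ to polynomially many bits.

\begin{corollary}
Granting this result, entropy games of arbitrary rank, with multiplicities written in binary, can be solved in polynomial time.
\end{corollary}
\begin{proof}
Take $r:=n$ and $\eps:=1/(8\nu)$, so that $\eps$, $K$ and $\alpha$ have polynomial bit-length. By~\eqref{e-box}, $G$ is a nonexpansive self-map of the cube $[0,K/\alpha]^n$. After rescaling this cube, we find in polynomial time a point $z$ with $\|G(z)-z\|_\infty\le\eps/(1+\alpha)$. Then $G(z-\eps/\alpha)\ge z-\eps/\alpha$ and $G(z+\eps/\alpha)\le z+\eps/\alpha$. By~\eqref{e-box} again, $x:=0\vee(z-\eps/\alpha)$ and $y:=(K/\alpha)\wedge(z+\eps/\alpha)$ satisfy~\eqref{e-bracket}. The associated $\eps$-greedy strategies are therefore optimal.
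\end{proof}

\end{document}
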